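\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Multi-bubble solutions for a critical Hamiltonian system]
{A short construction of multi-bubble solutions for a critical elliptic system of Hamiltonian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
\[
-\Delta u+V(|y'|,y'')u=|v|^{p-1}v,\qquad -\Delta v+V(|y'|,y'')v=|u|^{q-1}u\qquad\text{in }\R^N,
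\]
where $V$ is bounded and nonnegative and $(p,q)$ is on the critical hyperbola. Guo, Xuanyuan and Yuan proved that it has solutions of arbitrarily large energy when $r^2V(r,y'')$ has a stable critical point. We give a short proof of their theorem, valid for all $N\ge5$ and $\frac N{N-2}<p\le\frac{N+2}{N-2}$. The reduction is a single application of the implicit function theorem at the ground state, with the Green operator of one sector as the parameter. All the reduced equations then follow from one Pohozaev identity. The proof uses no multi-bubble approximate solution, no rate for the error term and no energy expansion.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the critical system
\begin{equation}\label{Main}
\begin{cases}
-\Delta u+V(|y'|,y'')u=|v|^{p-1}v &\text{in }\R^N,\\
-\Delta v+V(|y'|,y'')v=|u|^{q-1}u &\text{in }\R^N,\\
(u,v)\in X:=\big(\dot W^{2,\frac{p+1}{p}}(\R^N)\cap L^2_V\big)\times\big(\dot W^{2,\frac{q+1}{q}}(\R^N)\cap L^2_V\big).
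\end{cases}
\end{equation}
Here $y=(y',y'')\in\R^2\times\R^{N-2}$, the potential $V$ is bounded and nonnegative, $L^2_V=L^2(\R^N,V\,dy)$, and $1<p\le q$ satisfy
\begin{equation}\label{hyp}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}{N}.
\end{equation}
The system is of Hamiltonian type, and its energy is
\[
I(u,v)=\int_{\R^N}\Big(\nabla u\cdot\nabla v+Vuv-\frac{|v|^{p+1}}{p+1}-\frac{|u|^{q+1}}{q+1}\Big).
\]
This functional is strongly indefinite, and under \eqref{hyp} it also lacks compactness. Variational methods for such systems are surveyed in \cite{BST}.

For $p=q$ and $u=v>0$, problem \eqref{Main} becomes
\begin{equation}\label{single}
-\Delta u+Vu=u^{\frac{N+2}{N-2}}\quad\text{in }\R^N.
\end{equation}
Benci and Cerami \cite{BC} solved \eqref{single} when $\|V\|_{L^{N/2}}$ is small. For radial $V$ and $N\ge5$, Chen, Wei and Yan \cite{CWY} found infinitely many solutions, concentrating at a local extremum of $r^2V(r)$. Following Wei and Yan \cite{WY}, they placed many bubbles on a regular polygon and took their number as the large parameter. Peng, Wang and Yan \cite{PWY} located the polygon by local Pohozaev identities. This allowed them to treat potentials $V(|y'|,y'')$ and saddle points, under the following condition.

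\medskip
\noindent\textbf{(V):} The function $r^2V(r,y'')$ has a critical point $(r_0,y_0'')$ at which $r_0>0$, $V(r_0,y_0'')>0$, and the local degree of $\nabla(r^2V)$ is not zero.
\medskip

\noindent As usual, the local degree presupposes that the critical point is isolated; see also Remark \ref{rem}.

Guo, Xuanyuan and Yuan \cite{GXY} extended the result of \cite{PWY} to the system \eqref{Main}, for $N\ge6$, $p\in(\frac N{N-2},\frac{N+2}{N-2})$ and for $N=5$, $p\in(2,\frac73)$. Other bubbling constructions for critical Hamiltonian systems can be found in \cite{KP,GX}. Our aim is to give a much shorter proof of the theorem of \cite{GXY}. We prove it in the following form, which also covers $N=5$, $p\in(\frac53,2]$ and the endpoint $p=q$.

\begin{thm}\label{Thm1}
Let $N\ge5$ and $\frac N{N-2}<p\le\frac{N+2}{N-2}$, and let $q$ be given by \eqref{hyp}. Let $V\in C^1(\R^N)$ be bounded and nonnegative, and assume \textup{(V)}. Then \eqref{Main} has infinitely many positive solutions, and their energies are unbounded.
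\end{thm}

To describe the solutions, put
\[
\alpha=\frac N{q+1},\qquad\beta=\frac N{p+1},\qquad\tau=\frac{N-4}{N-2},\qquad\nu=N-2-\tau .
\]
Then $\alpha+\beta=N-2$, $p\beta=\alpha+2$ and $q\alpha=\beta+2$. Let $\Gamma$ be the fundamental solution of $-\Delta$ and write $Gf=\Gamma*f$. Let $(U,W)$ be the positive radial ground state of
\begin{equation}\label{LE}
-\Delta U=W^p,\qquad-\Delta W=U^q\qquad\text{in }\R^N,\qquad U(0)=1 .
\end{equation}
Given a large integer $m$, and $\lambda>0$, $\bar r>0$, $\bar y''\in\R^{N-2}$, define
\[
P_j=\Big(\bar r\cos\frac{2\pi j}m,\ \bar r\sin\frac{2\pi j}m,\ \bar y''\Big),\qquad
Z^*=\sum_j\lambda^\beta W(\lambda(\cdot-P_j)),\qquad Y^*=G\big((Z^*)^p\big),
\]
where $j$ runs over the integers in $(-\frac m2,\frac m2]$. Fix a function $\chi=\chi(|y'|,y'')\in C_c^\infty(\R^N)$ equal to $1$ near $(r_0,y_0'')$. Let $X_m$ consist of the pairs in $X$ that are even in $y_2$ and invariant under the rotation of $y'$ by $2\pi/m$. Theorem \ref{Thm1} follows from the next result, which contains \cite[Theorem 1.2]{GXY}.

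\begin{thm}\label{Thm2}
With the hypotheses of Theorem \ref{Thm1}, for every large $m$ there are parameters $(\lambda_m,\bar r_m,\bar y_m'')$ and a positive solution of \eqref{Main} of the form
\[
(u_m,v_m)=(\chi Y^*+\phi_m,\ \chi Z^*+\psi_m),\qquad(\phi_m,\psi_m)\in X_m .
\]
As $m\to\infty$, we have $(\bar r_m,\bar y''_m)\to(r_0,y_0'')$, the ratio $\lambda_m/m^{\frac{N-2}{N-4}}$ tends to a positive limit, and
\[
\lambda_m^{-\alpha}\|\phi_m\|_{L^\infty}+\lambda_m^{-\beta}\|\psi_m\|_{L^\infty}\to0,\qquad
\frac{I(u_m,v_m)}m\to\frac2N\int_{\R^N}W^{p+1}.
\]
The same holds with $\sum_j\lambda^\alpha U(\lambda(\cdot-P_j))$ in place of $Y^*$.
\end{thm}

The proof in \cite{GXY} rests on sharp estimates of $Y^*$, a linear theory around $m$ bubbles in norms that depend on $m$, a bound $O(\lambda^{-1-\varepsilon})$ for the correction, and an expansion of the derivatives of the energy. Two observations let us dispense with all four.

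First, a symmetric function is determined by its values on one sector, and this sector contains only one bubble. After rescaling, the system reads $u=K(v^p)$, $v=K(u^q)$, where $K$ is the Green operator of the sector. The potential and the other $m-1$ bubbles enter only through the linear operator $K$. We show that $K$ tends to $G$ \emph{in operator norm}, between weighted spaces that do not depend on $m$. We can therefore use the operator itself as the parameter in the implicit function theorem. The only operator to be inverted is the linearization at the single bubble $(U,W)$.

Second, no rate of convergence is needed. A Pohozaev identity expresses the Lagrange multipliers exactly, in terms of integrals whose leading parts are found by passing to the limit. On a ball containing the whole polygon it gives the equations for $(\bar r,\bar y'')$. On a ball around one vertex it gives the equation for $\lambda$.

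Several ingredients are due to others. The polygonal configuration and the way of summing over its vertices come from \cite{WY,CWY}. Locating the polygon by Pohozaev identities and degree theory is the idea of \cite{PWY}, used for systems in \cite{GXY}. The identity itself is due to Mitidieri \cite{Mi} and Van der Vorst \cite{VdV}. Evaluating its boundary term on a singular harmonic function is a classical device of blow-up analysis, which goes back to Schoen; see \cite{Li}. In the gluing scheme of \cite{dPMPP}, symmetry is also used to reduce to a problem around one bubble, which is there coupled with an outer problem.

Section 2 contains the reduction, and in Section 3 we solve the reduced problem. Appendix A states the known facts on $(U,W)$; apart from standard elliptic theory and functional analysis, they are the only results we quote. Appendix B contains three elementary lemmas.

We write $\la x\ra=(1+|x|^2)^{1/2}$ and $B_\rho=B_\rho(0)$. Constants $C$ do not depend on $m$, and $f\approx g$ means $C^{-1}g\le f\le Cg$. We often use the interior estimate
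\begin{equation}\label{grad}
|\nabla w(x)|\le C\Big(\rho^{-1}\sup_{B_\rho(x)}|w|+\rho\sup_{B_\rho(x)}|\Delta w|\Big).
\end{equation}

\section{Finite Dimensional Reduction}

Fix a ball $D\subset\R^{N-1}$ centered at $(r_0,y_0'')$, so small that $r>0$ and $V>0$ on $\overline D$ and that $r^2V$ has no other critical point in $\overline D$. Let $\mathcal O=(L_0,L_1)\times D$, where $0<L_0<L_1$ will be chosen in Section 3. For $\theta=(t,\bar r,\bar y'')\in\overline{\mathcal O}$ set
\begin{equation}\label{scales}
\lambda=t\,m^{\frac{N-2}{N-4}},\qquad d=\frac{2\pi\lambda\bar r}m,\qquad\text{so that}\qquad m\approx\lambda^\tau,\qquad d^{N-2}\approx\lambda^2 .
\end{equation}
All constants, and all limits as $m\to\infty$, are uniform in $\theta$.

We work in the variable $x=\lambda(y-P_0)$. The pair $(\lambda^\alpha u(x),\lambda^\beta v(x))$ solves the equations in \eqref{Main} exactly when $(u,v)$ solves them with $V$ replaced by
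\[
V_\lambda(x)=\lambda^{-2}V(P_0+x/\lambda),\qquad 0\le V_\lambda\le C\lambda^{-2}.
\]
The vertices become $\xi_j=\lambda(P_j-P_0)$, so $\xi_0=0$, and the center of the polygon becomes $\xi_*=-\lambda\bar re_1$. Let $R$ be the rotation of $(x_1,x_2)$ by $2\pi/m$ about $\xi_*$, so that $\xi_j=R^j\xi_0$. A function is called \emph{symmetric} if it is $R$-invariant and even in $x_2$. The sector
\[
\Omega=\{x:\ |x|<|x-\xi_j|\ \text{for all }j\ne0\}
\]
contains $\overline{B_{d/4}}$ by Lemma \ref{sums}, and the sets $R^j\Omega$ tile $\R^N$. We denote by $Sf$ the $R$-invariant function that agrees with $f$ on $\Omega$.

Let $L^\infty_s$ be the Banach space of measurable functions $f$ on $\R^N$, even in $x_2$, with
\[
\|f\|_s=\|\la x\ra^sf\|_{L^\infty}<\infty .
\]
For $s>2$ and $f\in L^\infty_s$, let $Kf$ be the unique solution of
\[
-\Delta w+V_\lambda w=Sf\quad\text{in }\R^N,\qquad w\to0\quad\text{at infinity}.
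\]
By Lemma \ref{newton}, $Kf$ is well defined and symmetric, it is nonnegative if $f$ is, and
\begin{equation}\label{Kbound}
|Kf(x)|\le\sum_jG(\one_\Omega|f|)(R^{-j}x),\qquad\text{where }|R^{-j}x|=|x-\xi_j| .
\end{equation}

\begin{lemma}\label{conv}
If $0<a<\min\{s,N\}-2-\tau$, then $\one_\Omega K\to G$ in the norm of $\mathcal L(L^\infty_s,L^\infty_a)$ as $m\to\infty$. This is also true when $V\equiv0$.
\end{lemma}

\begin{proof}
Decreasing $s$ if necessary, we may assume that $s<N$. Put $\gamma=s-2-\tau>a$, and let $\|f\|_s\le1$. By \eqref{Kbound}, Lemma \ref{newton} and \eqref{sum1},
\[
\one_\Omega|Kf|+|Gf|\le C\la x\ra^{-\gamma}\qquad\text{in }\R^N .
\]
Fix $\rho>1$. For large $m$ we have $\overline{B_\rho}\subset\Omega$. Then $w=Kf-Gf$ satisfies $|\Delta w|=|V_\lambda Kf|\le C\lambda^{-2}$ in $B_\rho$ and $|w|\le C\rho^{-\gamma}$ on $\pa B_\rho$. The maximum principle gives $|w|\le C\rho^{-\gamma}+C\rho^2\lambda^{-2}$ in $B_\rho$. Using the first bound outside $B_\rho$, we obtain
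\[
\|\one_\Omega Kf-Gf\|_a\le C\rho^{a-\gamma}+C\rho^{a+2}\lambda^{-2},
\]
with $C$ independent of $\rho$. Let $m\to\infty$ and then $\rho\to\infty$.
\end{proof}

By Lemma \ref{exponents}, we can fix $a$ slightly larger than $N/q$, and then $b$ slightly smaller than $\nu$, so that
\begin{equation}\label{ab}
qa>N,\qquad 0<a<\min\{pb,N\}-2-\tau,\qquad 0<b<N-2-\tau .
\end{equation}
Thus Lemma \ref{conv} applies both from $L^\infty_{pb}$ to $L^\infty_a$ and from $L^\infty_{qa}$ to $L^\infty_b$.

Let $(\Psi_k,\Phi_k)$, $0\le k\le N$, be the kernel elements \eqref{kernel}, and put $\mathcal I=\{0,1,3,\dots,N\}$. The functions $\Phi_k$, $k\in\mathcal I$, are even in $x_2$. They are linearly independent on $B_1$, because $\Phi_0(0)>0$, while $\Phi_k=W'(|x|)x_k/|x|$ for $k\ge1$ and $W'<0$. Hence we can fix $E=(E_k)_{k\in\mathcal I}$ with $E_k\in C_c^\infty(B_1)$ even in $x_2$ and
\begin{equation}\label{dual}
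\int E_k\Phi_l=\delta_{kl},\qquad k,l\in\mathcal I .
\end{equation}
Set $\mathcal X=L^\infty_a\times L^\infty_b\times\R^{\mathcal I}$. By Lemma \ref{decay}, $(U,W,0)\in\mathcal X$.

\begin{lemma}\label{iso}
The operator
\[
L(\phi,\psi,c)=\Big(\phi-G(pW^{p-1}\psi+c\cdot E),\ \ \psi-G(qU^{q-1}\phi),\ \ \int E\psi\Big)
\]
is an isomorphism of $\mathcal X$.
\end{lemma}

\begin{proof}
By \eqref{ab} and Lemma \ref{newton}, $L$ is a compact perturbation of the identity, so it suffices to show that $L$ is injective. Let $L(\phi,\psi,c)=0$, and put $f=pW^{p-1}\psi$ and $g=qU^{q-1}\phi$. Since $g\in L^\infty_{qa}$ and $qa>N$, we have $\psi\in L^\infty_{N-2}$, and then $f\in L^\infty_{p(N-2)}$. So $f,g\in L^1\cap L^\infty$. By \eqref{kernelG} and the symmetry of $G$,
\[
\int(f+c\cdot E)\Phi_k=\int qU^{q-1}\Psi_k\,\phi=\int g\Psi_k=\int pW^{p-1}\Phi_k\,\psi=\int f\Phi_k .
\]
Therefore $c=0$ by \eqref{dual}. Now $(\phi,\psi)=(Gf,Gg)$ is a solution of the linearized system to which Lemma \ref{nondeg} applies. Being even in $x_2$, it is a combination of the $(\Psi_k,\Phi_k)$ with $k\in\mathcal I$. The coefficients are $\int E_k\psi=0$.
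\end{proof}

\begin{prop}\label{reduction}
For large $m$ and every $\theta\in\overline{\mathcal O}$, there are $c\in\R^{\mathcal I}$ and symmetric functions $u,v\in C^2(\R^N)$, tending to zero at infinity, such that $v\ge0$ and
\begin{equation}\label{proj}
-\Delta u+V_\lambda u=v^p+S(c\cdot E),\qquad-\Delta v+V_\lambda v=u_+^q\qquad\text{in }\R^N .
\end{equation}
As $m\to\infty$,
\begin{equation}\label{small}
\|\one_\Omega u-U\|_a+\|\one_\Omega v-W\|_b+|c|\to0,\qquad(u,v)\to(U,W)\ \text{ in }C^1_\loc(\R^N).
\end{equation}
For fixed $m$, the map $\theta\mapsto(u,v,c)$ is continuous into $C^1_\loc\times C^1_\loc\times\R^{\mathcal I}$.
\end{prop}

\begin{proof}
For $(\hat u,\hat v,c)\in\mathcal X$ and $T=(T_1,T_2)\in\mathcal L(L^\infty_{pb},L^\infty_a)\times\mathcal L(L^\infty_{qa},L^\infty_b)$, define
\[
F(\hat u,\hat v,c;T)=\Big(\hat u-T_1(\hat v_+^p+c\cdot E),\ \ \hat v-T_2(\hat u_+^q),\ \ \int E(\hat v-W)\Big)\in\mathcal X .
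\]
This map does not depend on $m$ or $\theta$. It is of class $C^1$: after multiplication by the weights, $\hat v\mapsto\hat v_+^p$ from $L^\infty_b$ to $L^\infty_{pb}$ is the map $w\mapsto w_+^p$ on $L^\infty$, and similarly for $\hat u_+^q$. Moreover, $F$ vanishes at $(U,W,0;(G,G))$, and its derivative in $(\hat u,\hat v,c)$ at this point is $L$. By Lemma \ref{iso} and the implicit function theorem, there is a closed ball $\mathcal U\subset\mathcal X$ centered at $(U,W,0)$ with the following property. For $T$ near $(G,G)$, the map $F(\,\cdot\,;T)$ has exactly one zero in $\mathcal U$, and this zero tends to $(U,W,0)$ as $T\to(G,G)$.

By Lemma \ref{conv}, for large $m$ we may take $T=(\one_\Omega K,\one_\Omega K)$. Let $(\hat u,\hat v,c)$ be the corresponding zero, and put
\[
u=K(\hat v_+^p+c\cdot E),\qquad v=K(\hat u_+^q)\ge0 .
\]
Then $\hat u=\one_\Omega u$ and $\hat v=\one_\Omega v$. Since $u$ and $v$ are symmetric, they satisfy \eqref{proj}, and they are $C^2$ by elliptic regularity. The first limit in \eqref{small} is clear, and the second follows from it by \eqref{grad}.

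Finally, fix $m$ and let $\theta_n\to\theta$. The corresponding functions $u_n,v_n$ are bounded, decay at infinity and have bounded Laplacians, all uniformly in $n$. So any subsequence of $(u_n,v_n,c_n)$ has a further subsequence that converges in $C^1_\loc\times C^1_\loc\times\R^{\mathcal I}$. The limit $(u',v',c')$ is a symmetric decaying solution of \eqref{proj} for the parameter $\theta$, with $\int E(v'-W)=0$. Since $\one_{\Omega_n}\to\one_\Omega$ a.e., we also have $(\one_\Omega u',\one_\Omega v',c')\in\mathcal U$. This triple is thus the unique zero of $F(\,\cdot\,;T)$ in $\mathcal U$, and continuity follows.
\end{proof}

\section{Proof of Main Result}

Let $(u,v,c)$ be given by Proposition \ref{reduction}. We have to find $\theta$ for which $c=0$. We first improve the decay of $u$ and $v$. Put
\[
\omega(x)=\sum_j\la x-\xi_j\ra^{2-N}.
\]

\begin{lemma}\label{pointwise}
Uniformly in $\R^N$, we have $v\le C\omega$ and $|u|\le C\omega+o(\lambda^{-2})$.
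\end{lemma}

\begin{proof}
In $\Omega$ we have $u_+^q\le C\la x\ra^{-qa}$ with $qa>N$. So \eqref{Kbound} and Lemma \ref{newton} give $v\le C\omega$.

Since $p(N-3)>3$, we can fix $\sigma\in(1,N-2)$ with $p(N-2-\sigma)\ge\sigma+2$. By \eqref{sum2} with $s=N-2$,
\[
v^p+|c\cdot E|\le C\la x\ra^{-p(N-2)}+Cd^{-p(N-2)}\la x/d\ra^{-\sigma-2}\qquad\text{in }\Omega .
\]
We apply \eqref{Kbound} and Lemma \ref{newton} again, rescaling by $d$ in the second term. Since $p(N-2)>N$, this yields
\[
|u|\le C\omega+Cd^{2-p(N-2)}\sum_j\big\la(x-\xi_j)/d\big\ra^{-\sigma}.
\]
The last sum is $R$-invariant and is bounded by \eqref{sum3}, and $d^{2-p(N-2)}=o(d^{2-N})=o(\lambda^{-2})$.
\end{proof}

At the scale $d$, the polygon looks like the lattice $\Z e_2$. Indeed, $\xi_j/d\to je_2$ for each $j$, and $|\xi_j/d|\ge|j|/2$ by \eqref{sep}. Define
\[
\Theta(z)=\sum_{j\in\Z}\Gamma(z-je_2),\qquad H=\Theta-\Gamma,\qquad M_1=\int W^p,\qquad M_2=\int U^q .
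\]
The function $H$ is harmonic in $B_1$, and $H(0)>0$.

\begin{lemma}\label{neck}
Let $(\tilde u,\tilde v)(z)=d^{N-2}(u,v)(dz)$. Then $(\tilde u,\tilde v)\to(M_1\Theta,M_2\Theta)$ in $C^1_\loc(\R^N\setminus\Z e_2)$.
\end{lemma}

\begin{proof}
We argue along an arbitrary sequence of parameters $\theta_m$. By Lemma \ref{pointwise},
\begin{equation}\label{major}
|\tilde u|+\tilde v\le C\sum_j\Gamma(z-\xi_j/d)+o(1).
\end{equation}
The sum converges to $\Theta$ in $L^1_\loc(\R^N)$, and locally uniformly off $\Z e_2$. Moreover,
\[
-\Delta\tilde u+O(m^{-2})\,\tilde u=\tilde f,\qquad\tilde f(z):=d^N\big(v^p+S(c\cdot E)\big)(dz).
\]
On compact sets disjoint from $\Z e_2$, we have $\tilde f=d^{N-p(N-2)}\tilde v^p\to0$ uniformly. In $B_{d/4}$, Lemma \ref{pointwise} and \eqref{sum2} give $|u|+v\le C\la x\ra^{2-N}$. So $\one_{B_{d/4}}(v^p+c\cdot E)\to W^p$ in $L^1$ by dominated convergence, and hence $\one_{B_{1/4}}\tilde f\to M_1\delta_0$ as measures. By symmetry the same happens at each $\xi_j/d$. Therefore $\tilde f\to M_1\sum_{j\in\Z}\delta_{je_2}$ in the sense of distributions.

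By \eqref{major} and elliptic estimates, any subsequence of $\tilde u$ has a further subsequence that converges to some $w$, in $C^1_\loc(\R^N\setminus\Z e_2)$ and in $L^1_\loc(\R^N)$. The function $w-M_1\Theta$ is harmonic in $\R^N$, and its modulus is at most $C\Theta$. The averages of $\Theta$ over unit balls are bounded, so $w-M_1\Theta$ is bounded, and hence constant. The constant is zero because $\Theta(se_1)\to0$ as $s\to\infty$. The proof for $\tilde v$ is the same, with $u_+^q$ in place of $v^p+S(c\cdot E)$.
\end{proof}

Next we recall the Pohozaev identity. For a vector field $\zeta(x)=\kappa x+e$, with $\kappa\in\R$ and $e\in\R^N$, write
\[
\dot u=\zeta\cdot\nabla u+\kappa\alpha u,\qquad\dot v=\zeta\cdot\nabla v+\kappa\beta v .
\]
Since $\alpha+\beta=N-2$, direct differentiation gives
\begin{equation}\label{rellich}
\dot v\,\Delta u+\dot u\,\Delta v=\dv\big(\dot v\nabla u+\dot u\nabla v-(\nabla u\cdot\nabla v)\zeta\big),
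\end{equation}
as well as
\begin{gather*}
v^p\dot v+u_+^q\dot u=\dv\Big(\Big(\frac{v^{p+1}}{p+1}+\frac{u_+^{q+1}}{q+1}\Big)\zeta\Big),\\
V_\lambda(u\dot v+v\dot u)=\dv(V_\lambda uv\,\zeta)-(\zeta\cdot\nabla V_\lambda+2\kappa V_\lambda)uv .
\end{gather*}
Multiply the equations \eqref{proj} by $\dot v$ and $\dot u$ respectively, and add them. For any ball $B$, with outer normal $n$, we obtain
\begin{equation}\label{poho}
\int_BS(c\cdot E)\,\dot v=-\int_B(\zeta\cdot\nabla V_\lambda+2\kappa V_\lambda)uv-\int_{\pa B}\mathbf J\cdot n,
\end{equation}
where
\[
\mathbf J=\dot v\nabla u+\dot u\nabla v+\Big(\frac{v^{p+1}}{p+1}+\frac{u_+^{q+1}}{q+1}-V_\lambda uv-\nabla u\cdot\nabla v\Big)\zeta .
\]
We use the $N$ vector fields
\[
\zeta_0=x,\qquad\zeta_1=x-\xi_*,\qquad\zeta_k=\lambda\bar re_k\quad(3\le k\le N).
\]
Let $\kappa_k$ and $\dot v_k$ correspond to $\zeta_k$, and define $\Lambda=(\Lambda_k)_{k\in\mathcal I}$ by
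\[
\Lambda_k(\theta)=\lambda^2\int_{B_1}(c\cdot E)\,\dot v_k .
\]
By Proposition \ref{reduction}, $\Lambda$ is continuous on $\overline{\mathcal O}$. By \eqref{small}, we have $\dot v_0\to\Phi_0$ and $(\lambda\bar r)^{-1}\dot v_k\to\Phi_k$ for $k\ne0$, uniformly in $B_1$. In view of \eqref{dual}, the matrix $(\int E_l\dot v_k)_{k,l}$ is invertible for large $m$. Consequently,
\begin{equation}\label{zero}
\Lambda(\theta)=0\quad\text{implies}\quad c=0 .
\end{equation}

\begin{prop}\label{limit}
Let $A_1=\int UW$ and $A_2=(N-2)(2\pi)^{2-N}H(0)M_1M_2$. As $m\to\infty$, the map $\Lambda$ converges uniformly on $\overline{\mathcal O}$ to
\[
\Lambda^\infty(t,\bar r,\bar y'')=\Big(\frac{A_2}{\bar r^{N-2}t^{N-4}}-2A_1V(\bar r,\bar y''),\ \ -\frac{A_1}{\bar r}\,\nabla(r^2V)(\bar r,\bar y'')\Big).
\]
\end{prop}

\begin{proof}
We apply \eqref{poho} on $B_{d/4}$ when $k=0$, and on $\mathbf B=B_{2\lambda\bar r}(\xi_*)$ when $k\ne0$. We have $\zeta_k\cdot\nabla V_\lambda+2\kappa_kV_\lambda=\lambda^{-2}h_k$, where, in the variable $y=P_0+x/\lambda$,
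\[
h_0=(y-P_0)\cdot\nabla V+2V,\qquad h_1=\big(y-(0,0,\bar y'')\big)\cdot\nabla V+2V,\qquad h_k=\bar r\,\pa_{y_k}V\quad(k\ge3).
\]
For $k\ne0$, the functions $\dot v_k$ and $h_k$ are $R$-invariant. Therefore
\begin{equation}\label{two}
\Lambda_0=-\int_{B_{d/4}}h_0uv-\lambda^2\int_{\pa B_{d/4}}\mathbf J\cdot n,\qquad
\Lambda_k=-\int_{\Omega\cap\mathbf B}h_kuv-\frac{\lambda^2}m\int_{\pa\mathbf B}\mathbf J\cdot n\quad(k\ne0).
\end{equation}

\textbf{The volume integrals.} By Lemma \ref{pointwise} and \eqref{sum1}, we have $|uv|\le C\la x\ra^{-2\nu}+o(\lambda^{-2})\,\omega$ in $\Omega$. Here $2\nu>N$ and
\[
\int_{\Omega\cap\mathbf B}\omega=\frac1m\int_{\mathbf B}\omega\le C\lambda^2 .
\]
Together with \eqref{small}, this shows that $\one_{\Omega\cap\mathbf B}\,uv\to UW$ in $L^1(\R^N)$. For $x\in\mathbf B$, the point $y$ stays in a fixed compact set, on which the $h_k$ are bounded and equicontinuous. So the $k$-th volume integral in \eqref{two} equals $A_1h_k(P_0)+o(1)$. Finally,
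\[
h_0(P_0)=2V(\bar r,\bar y''),\qquad(h_1,h_3,\dots,h_N)(P_0)=\bar r^{-1}\nabla(r^2V)(\bar r,\bar y'').
\]

\textbf{The integral over $\pa\mathbf B$.} Consider the points within distance $\lambda\bar r/2$ of $\pa\mathbf B$. They are at distance at least $\lambda\bar r/2$ from every vertex, so $\omega\le Cm\lambda^{2-N}\le C\lambda^{-\nu}$ there. Recall that $\nu>2$, $p\nu>4$ and $qa>N>\nu+2$. At these points, Lemma \ref{pointwise} and \eqref{small} give
\[
v=O(\lambda^{-\nu}),\qquad u=o(\lambda^{-2}),\qquad v^p=o(\lambda^{-4}),\qquad u_+^q=O(\lambda^{-\nu-2}).
\]
By \eqref{proj} and \eqref{grad}, it follows that $|\nabla u|=o(\lambda^{-3})$ and $|\nabla v|=O(\lambda^{-\nu-1})$ on $\pa\mathbf B$. Since $|\zeta_k|\le C\lambda$ on $\pa\mathbf B$, every term of $\mathbf J$ is $o(\lambda^{-\nu-3})$. Hence
\[
\int_{\pa\mathbf B}|\mathbf J|=o(\lambda^{N-4-\nu})=o(m\lambda^{-2}).
\]

\textbf{The integral over $\pa B_{d/4}$.} Put $x=dz$ and use Lemma \ref{neck}. The terms $v^{p+1}$, $u_+^{q+1}$ and $V_\lambda uv$ contribute
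\[
d^{2-N}\,O\big(d^{N-p(N-2)}+d^{N-q(N-2)}+m^{-2}\big)=o(d^{2-N}).
\]
The other terms contribute $d^{2-N}\big(M_1M_2\,Q(\tfrac14)+o(1)\big)$, where
\[
Q(\rho)=\int_{\pa B_\rho}\Big(2\rho(\pa_n\Theta)^2+(N-2)\Theta\,\pa_n\Theta-\rho|\nabla\Theta|^2\Big).
\]
By \eqref{rellich} with $u=v=\Theta$, the number $Q(\rho)$ does not depend on $\rho\in(0,1)$. Insert $\Theta=\Gamma+H$. The terms quadratic in $\Gamma$ cancel, and what is left of the integrand is $(N-2)H\,\pa_n\Gamma+O(\rho^{2-N})$. Letting $\rho\to0$, we find $Q=-(N-2)H(0)$. Since $\lambda^2d^{2-N}=(2\pi\bar r)^{2-N}t^{4-N}$ by \eqref{scales}, we conclude that
\[
-\lambda^2\int_{\pa B_{d/4}}\mathbf J\cdot n=\frac{A_2}{\bar r^{N-2}t^{N-4}}+o(1).
\]
Substituting these three computations into \eqref{two} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm2}}]
\textbf{Choice of the parameters.} The constants $A_1,A_2>0$ depend only on $N$ and $p$. We can thus fix $L_0$ and $L_1$ so that, for all $(\bar r,\bar y'')\in\overline D$, the first component of $\Lambda^\infty$ is positive at $t=L_0$ and negative at $t=L_1$. The linear homotopy from $\Lambda^\infty$ to $\big(\frac{L_0+L_1}2-t,\,-\nabla(r^2V)\big)$ then has no zero on $\pa\mathcal O$. By Proposition \ref{limit} and (V), for large $m$,
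\[
\deg(\Lambda,\mathcal O,0)=\deg(\Lambda^\infty,\mathcal O,0)=(-1)^N\deg\big(\nabla(r^2V),D,0\big)\ne0 .
\]
So $\Lambda(\theta_m)=0$ for some $\theta_m\in\mathcal O$, and $c=0$ by \eqref{zero}. The points $\theta_m$ converge to the only zero of $\Lambda^\infty$, which is $(t_0,r_0,y_0'')$ with
\[
t_0^{N-4}=\frac{A_2}{2A_1r_0^{N-2}V(r_0,y_0'')}.
\]
Now $u=K(\one_\Omega v^p)\ge0$. By \eqref{small} and the strong maximum principle, $u,v>0$. Hence $(u_m,v_m)(y)=(\lambda^\alpha u,\lambda^\beta v)(\lambda(y-P_0))$ is a positive solution of the equations in \eqref{Main}.

\textbf{Integrability and energy.} Fix $m$. We have $v\le C\omega=O(\la x\ra^{2-N})$, and then $u\le G(v^p)=O(\la x\ra^{2-N})$. In particular, $u,v\in L^2$ and $v^p,u^q\in L^1$. Take $0\le\eta\in C_c^\infty(\R^N)$ equal to $1$ near $0$, and set $\eta_\rho=\eta(\cdot/\rho)$. Then
\[
\int V_\lambda u\,\eta_\rho=\int v^p\eta_\rho+\int u\,\Delta\eta_\rho
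\]
stays bounded as $\rho\to\infty$. So $V_\lambda u\in L^1$, and likewise $V_\lambda v\in L^1$. Thus $u$ and $v$ are the Newtonian potentials of $-\Delta u,-\Delta v\in L^1\cap L^\infty$. By the Calder\'on--Zygmund inequality, $(u_m,v_m)\in X_m$.

Testing the two equations with $v_m$ and $u_m$ shows that $\int(\nabla u_m\cdot\nabla v_m+Vu_mv_m)$ equals both $\int v_m^{p+1}$ and $\int u_m^{q+1}$. By \eqref{hyp}, scaling and symmetry,
\[
I(u_m,v_m)=\frac2N\int_{\R^N}v_m^{p+1}=\frac{2m}N\int_\Omega v^{p+1}=\frac{2m}N\Big(\int_{\R^N}W^{p+1}+o(1)\Big).
\]
The last step is dominated convergence, since $v\le C\la x\ra^{-\nu}$ in $\Omega$ and $(p+1)\nu>N$.

\textbf{The profile.} In the variable $x$, the functions $\lambda^{-\beta}Z^*$ and $\lambda^{-\alpha}Y^*$ become $Z=\sum_jW(\cdot-\xi_j)$ and $Y=G(Z^p)$. In $\Omega$ we have $|Z-W|\le Cd^{2-N}$ by \eqref{sum2}, and $Z\le C\la x\ra^{-\nu}$ by \eqref{sum1}. As $b<\nu$, it follows that $\one_\Omega Z\to W$ in $L^\infty_b$. Lemma \ref{conv} with $V\equiv0$ then gives $\one_\Omega Y\to G(W^p)=U$ in $L^\infty_a$. Similarly, $\one_\Omega\sum_jU(\cdot-\xi_j)\to U$ uniformly.

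The rescaled cut-off $\chi$ equals $1$ on a ball $B_\rho$ with $\rho\approx\lambda$, so multiplying by it does not affect these uniform limits. By \eqref{small}, $u-\chi Y$ and $v-\chi Z$ tend to zero uniformly in $\Omega$, and hence in $\R^N$ by symmetry. This is the assertion about $\|\phi_m\|_{L^\infty}$ and $\|\psi_m\|_{L^\infty}$. Finally, $\chi Y^*$ and $\chi Z^*$ are compactly supported $C^2$ functions with the required symmetries, so $(\phi_m,\psi_m)\in X_m$.
\end{proof}

\begin{remark}\label{rem}
The isolatedness of $(r_0,y_0'')$ served only to identify the limit of $\theta_m$. The proof of Theorem \ref{Thm1} works for any bounded open set $D$ such that $r>0$ and $V>0$ on $\overline D$, $\nabla(r^2V)\ne0$ on $\pa D$, and $\deg(\nabla(r^2V),D,0)\neq0$.
\end{remark}

\appendix

\section{Decay and non-degeneracy of the ground state}

System \eqref{LE} has a ground state whose components are positive and radial, with $U'<0$ and $W'<0$ on $(0,\infty)$; see \cite[Corollary I.2]{Lions} and \cite{HV}. Define
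\begin{equation}\label{kernel}
(\Psi_0,\Phi_0)=(x\cdot\nabla U+\alpha U,\ x\cdot\nabla W+\beta W),\qquad(\Psi_k,\Phi_k)=(\pa_kU,\pa_kW),\quad1\le k\le N .
\end{equation}

\begin{lemma}[{Hulshof and Van der Vorst \cite[Theorem 2]{HV}}]\label{decay}
If $\frac N{N-2}<p\le\frac{N+2}{N-2}$, then $|x|^{N-2}U(x)$ and $|x|^{N-2}W(x)$ have finite positive limits as $|x|\to\infty$.
\end{lemma}

\begin{lemma}[{Frank, Kim and Pistoia \cite[Theorem 1]{FKP}}]\label{nondeg}
Every solution $(\Psi,\Phi)\in\dot W^{2,\frac{p+1}p}(\R^N)\times\dot W^{2,\frac{q+1}q}(\R^N)$ of
\[
-\Delta\Psi=pW^{p-1}\Phi,\qquad-\Delta\Phi=qU^{q-1}\Psi
\]
is a linear combination of the pairs $(\Psi_k,\Phi_k)$, $0\le k\le N$.
\end{lemma}

By Lemma \ref{decay} and \eqref{grad}, the functions $U,W,\Psi_k,\Phi_k$ are all $O(\la x\ra^{2-N})$. Their equations can therefore be written as
\begin{equation}\label{kernelG}
U=G(W^p),\quad W=G(U^q),\quad\Psi_k=G(pW^{p-1}\Phi_k),\quad\Phi_k=G(qU^{q-1}\Psi_k).
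\end{equation}

\section{Some elementary estimates}

\begin{lemma}\label{exponents}
Under the assumptions of Theorem \ref{Thm1},
\[
p(N-3)>3,\qquad p\nu>4,\qquad2\nu>N,\qquad\frac Nq<\min\{\nu,\ p\nu-2-\tau\}.
\]
\end{lemma}

\begin{proof}
Since $N\ge5$ and $p>\frac N{N-2}$, we have
\[
p(N-3)>\frac{N(N-3)}{N-2}>3,\qquad p\nu>N-\frac{N(N-4)}{(N-2)^2}>N-1,\qquad2\nu-N=\frac{(N-4)^2}{N-2}>0 .
\]
Relation \eqref{hyp} is equivalent to $(N-2)pq=2(p+q)+N+2$, and $q$ decreases as $p$ increases. Hence $q<\frac{N^2+2N-4}{(N-2)^2}$, and
\[
2-q\tau>\frac{N(N-5)^2+11N-32}{(N-2)^3}>0 .
\]
Since $q(N-2)\ge N+2$, we get $q\nu>N$. The same relation gives
\[
p\nu-2-\tau-\frac Nq=(p+1)\Big(\frac2q-\tau\Big)>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{sums}
We have $\overline{B_{d/4}}\subset\Omega$, and for $x\in\Omega$,
\begin{align}
\sum_j\la x-\xi_j\ra^{-s}&\le C\la x\ra^{\tau-s}&&\text{if }s\ge\tau,\label{sum1}\\
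\sum_{j\ne0}\la x-\xi_j\ra^{-s}&\le Cd^{-s}\la x/d\ra^{\sigma-s}&&\text{if }s\ge\sigma>1,\label{sum2}\\
\sum_j\big\la(x-\xi_j)/d\big\ra^{-\sigma}&\le C&&\text{if }\sigma>1 .\label{sum3}
\end{align}
\end{lemma}

\begin{proof}
For $|j|\le m/2$,
\begin{equation}\label{sep}
|\xi_j|=2\lambda\bar r\sin\frac{\pi|j|}m\ge\frac2\pi\,d\,|j| .
\end{equation}
This gives the inclusion. For $x\in\Omega$ and $j\ne0$, it also gives
\[
|x-\xi_j|\ge\max\{|x|,\ |\xi_j|/2\}\ge\max\{|x|,\ d|j|/4\}.
\]
Hence $\la x-\xi_j\ra^{-s}\le C\la x\ra^{\tau-s}(d|j|)^{-\tau}$. Now \eqref{sum1} follows from
\[
\sum_{j\ne0}(d|j|)^{-\tau}\le Cd^{-\tau}m^{1-\tau}\le Cm\lambda^{-\tau}\le C .
\]
In the same way, $(|x-\xi_j|/d)^{-s}\le C\la x/d\ra^{\sigma-s}|j|^{-\sigma}$ for $j\ne0$. Summing over $j$ proves \eqref{sum2} and, with $s=\sigma$, also \eqref{sum3}.
\end{proof}

\begin{lemma}\label{newton}
Let $s>2$.
\begin{enumerate}
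\item[(i)] If $s\ne N$, then $G(\la\cdot\ra^{-s})\le C\la x\ra^{2-\min\{s,N\}}$.
\item[(ii)] If $0<a<\min\{s,N\}-2$, then $G:L^\infty_s\to L^\infty_a$ is compact.
\item[(iii)] If $V$ is bounded and nonnegative and $f\in L^\infty_s$, then $-\Delta w+Vw=f$ has a unique weak solution that tends to zero at infinity. It satisfies $|w|\le G|f|$, and $w\ge0$ if $f\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound is clear for $|x|\le1$. For $|x|>1$, consider $\int|x-z|^{2-N}\la z\ra^{-s}dz$. The regions $|z-x|<|x|/2$ and $|z|>2|x|$ each contribute $O(|x|^{2-s})$. The rest is at most $C|x|^{2-N}\int_{B_{2|x|}}\la z\ra^{-s}dz$.

(ii) By (i) and \eqref{grad}, $G$ maps the unit ball of $L^\infty_s$ to an equicontinuous family that is bounded in $L^\infty_{a'}$ for some $a'>a$. The Arzel\`a--Ascoli theorem gives the claim.

(iii) By the maximum principle, the solutions of the Dirichlet problems on the balls $B_\rho$ satisfy the stated inequalities. A subsequence converges as $\rho\to\infty$, and the limit decays by (i). Uniqueness also follows from the maximum principle.
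\end{proof}

\end{document}
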